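# A short proof that non-emptiness of ordered-data tree automata is decidable, and NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan proved that non-emptiness of ordered-data tree automata is decidable in 3-NEXPTIME. We give a short proof of a stronger bound, NEXPTIME. Two greedy colourings replace the tree surgery of the original proof, and the rest is an application of Parikh's theorem. A separate final section shows that the problem is NP-complete.

## 1. Introduction

An ordered-data tree automaton (ODTA) reads a tree whose nodes carry values from an infinite linear order. It tests adjacent nodes for equality of values. It also imposes global conditions on which labels occur with which values.

**Previous results.** Tan [8] introduced ODTA and proved that their non-emptiness problem is in 3-NEXPTIME. His proof has two parts.

1. It transforms an accepted tree until all but boundedly many *zones* (connected regions of constant value) have boundedly many neighbours. This adapts a six-stage cut-and-paste argument of Bojańczyk, Muscholl, Schwentick and Segoufin [1].
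2. It guesses doubly exponentially many special values and builds a triply exponential automaton with counting constraints. Collisions between values are then repaired by a lemma on graphs of bounded degree.

I know of no other proof and no better upper bound. The lower bound recorded in [8] is NP-hardness.

Simpler arguments were known in restricted settings. Without tests between adjacent nodes, the problem is in NP [8], building on [3]. For words with unordered data, David, Libkin and Tan [2] simplified the proof of [1], and their method gives a 2-NEXPTIME bound for the corresponding automata [5].

**New results.** Let $n$ be the size of an ODTA and $g\le n$ the size of its output alphabet $\Gamma$.

> **Theorem 1.** Non-emptiness of ODTA is decidable in nondeterministic time polynomial in $n$ and $2^g$. In particular, it is in NEXPTIME, and hence in 3-NEXPTIME.

The whole proof is in Section 3. It never changes the shape of a tree and does not bound the size or degree of zones. It uses instead that every zone has at most two *earlier* neighbours. From this, the new Lemma 2 shows that a small finite set of names can witness every inequality between adjacent nodes. Only counting remains.

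The complexity analysis in [8, §5.3] counts the alphabet $2^\Gamma$ as part of the input. Under that convention, Theorem 1 already gives NP. Section 4, which is not needed for Tan's theorem, removes the convention.

> **Theorem 2.** Non-emptiness of ODTA is NP-complete, even if the input lists only those subsets of $\Gamma$ that occur on transitions.

Zones come from [1], as does the idea of changing the value of a zone whose labels are duplicated elsewhere. Counting data values by Parikh vectors follows [2, 3, 8]. No lemma of these papers is used. The logical characterisations in [8] are independent of the non-emptiness theorem and are not treated here.

## 2. Definitions

Trees are finite, ordered and unranked. Two nodes are *adjacent* if they are parent and child, or consecutive siblings.

A *tree automaton* has a set $Q$ of states and a subset of final states. For each state $q$ and letter $x$, it has a nondeterministic word automaton for a language $\delta(q,x)\subseteq Q^*$, called a *horizontal* automaton. A run may assign $q$ to an $x$-node if the states of its children form a word in $\delta(q,x)$. It accepts if the root receives a final state.

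In a *data tree* $t$, every node has a label from a finite alphabet and a value in $\mathbb N$.

- The *profile* of a node records, for each of its left sibling, parent and right sibling, whether that node is absent, has the same value, or has a different value.
- $\mathrm{Profile}(t)$ is $t$ with each value replaced by the node's profile.
- $S_d$ is the set of labels of the nodes with value $d$.
- $V(t)$ is the word $S_{d_1}\cdots S_{d_m}$, where $d_1<\dots<d_m$ are the values in $t$.

An ODTA is a triple $(\mathcal T,\mathcal M,\Gamma_0)$. The transducer $\mathcal T$ is a tree automaton that reads $\mathrm{Profile}(t)$ and gives each node a new label in $\Gamma$, subject to a relation $\mu$ between state, input letter and new label. The word automaton $\mathcal M$ has alphabet $2^\Gamma$. The elements of $\Gamma_0\subseteq\Gamma$ are called *keys*. The ODTA accepts $t$ if some relabelling produced by $\mathcal T$ satisfies (M) and (K) below.

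For non-emptiness, we can guess the input labels. Let $\mathcal A$ be the tree automaton with the states and final states of $\mathcal T$ and with

$$\delta_{\mathcal A}(q,(b,\pi))=\bigcup\{\delta_{\mathcal T}(q,(a,\pi)) : (q,(a,\pi),b)\in\mu\}.$$

The ODTA is non-empty exactly when there is a *solution*, meaning a $\Gamma$-labelled data tree $t$ such that:

- **(A)** $\mathcal A$ accepts $\mathrm{Profile}(t)$;
- **(M)** $\mathcal M$ accepts $V(t)$;
- **(K)** no two nodes have both the same key label and the same value.

The *Parikh vector* of a word or tree counts the occurrences of each letter. Theorem 1 uses only the following standard tool.

**Fact P.** From a context-free grammar, one can compute in polynomial time an existential Presburger formula defining the Parikh vectors of its words [9]. Satisfiability of such formulas is in NP [6].

This also covers word automata and tree automata, which convert in polynomial time to grammars with the same Parikh vectors.

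## 3. Proof of Theorem 1

### 3.1 A zone has at most two earlier neighbours

A *zone* is a maximal set of nodes that have the same value and are connected under adjacency. Two distinct zones are *neighbours* if they contain adjacent nodes. Neighbours have different values. We order zones by their first nodes in preorder.

Call a node *top* if it is the root or its value differs from its parent's. A *row* is a maximal sequence of consecutive top siblings with the same value. The root is a row by itself.

**Lemma 1.**

(a) Every zone consists of one row and the nodes reached from it by descending through nodes of the same value.

(b) Every zone has at most two earlier neighbours.

*Proof.* (a) From any node, climb until you reach a top node. This stays inside the zone and ends in a row. Adjacent nodes of equal value reach the same row. This is clear for parent and child. Two such siblings either both climb to their parent, or are both top and lie in one row. So all nodes of a zone reach the same row.

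(b) Say that a zone *points to* the zones containing the parent and the left sibling of its first node. It points to at most two zones, and they are earlier. It suffices to show that, of two neighbours, one points to the other. Let $u,v$ be adjacent nodes in different zones.

- If $u$ is the parent of $v$, then $v$ is top, so its zone points to that of $u$.
- If $u$ is the left sibling of $v$ and both are top, then $v$ starts a row, so its zone points to that of $u$.
- Otherwise they are siblings and exactly one is top. Its zone points to the zone of their parent, which contains the other. ∎

### 3.2 A few colours witness all inequalities

**Lemma 2.** If there is a solution, then there is one with a colouring $\chi$ of its values by $16g+4$ colours such that

$$(S_d,\chi(d))\ne(S_e,\chi(e))$$

whenever adjacent nodes have different values $d$ and $e$.

*Proof.* Take a solution. For every value $d$ and every $a\in S_d$, choose one zone of value $d$ that contains an $a$-node. Call the chosen zones *anchored* and the others *free*. Each value has between $1$ and $g$ anchored zones. By (K), free zones contain no keys.

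*First colouring.* Draw an arrow $d\to e$ if some anchored zone of value $d$ has an earlier neighbour of value $e$. There are no loops, and by Lemma 1 at most $2g$ arrows leave each value. Hence every nonempty set of values has a member joined by arrows to at most $4g$ other members. Remove such a value, colour the rest inductively, and put it back. This gives a colouring $\kappa$ with $4g+1$ colours in which the two ends of every arrow differ.

Divide the values into *groups* according to the pair $(S_d,\kappa(d))$. A zone belongs to the group of its value. By the choice of $\kappa$:

> (∗) If two neighbouring zones are in the same group, then the later one is free.

*Second colouring.* In each group, choose three values, or all values if there are fewer. Call them *spare* and give them distinct numbers from $\{1,2,3\}$. Give all other values the number $0$. Put

$$\chi(d)=(\kappa(d),\ \text{number of } d).$$

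Now visit the free zones in order. If a zone's group has three spare values, give the zone one of them that differs from the current values of its earlier neighbours. Lemma 1 makes this possible. If the group is smaller, leave the zone unchanged. At the end, every zone is still in its original group, and every free zone has a spare value.

*Verification.* Anchored zones keep their values, so no value disappears and no set $S_d$ loses a label. A free zone moves only between values with the same label set, so no $S_d$ gains a label. No key moves. Thus (M) and (K) still hold.

Let $Y,Z$ be neighbouring zones of the original tree, with $Y$ earlier, and let $d,e$ be their new values. We claim that $(S_d,\chi(d))\ne(S_e,\chi(e))$. This is clear if their groups differ. Otherwise $Z$ is free by (∗), so $e$ is spare. Also $d\ne e$: either $Z$ was given a value that avoids $d$, or nothing in this group was changed. No other value in the group has the number of $e$, so $\chi(d)\ne\chi(e)$.

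In particular, neighbouring zones still have different values. All profiles are therefore unchanged, and (A) still holds. ∎

### 3.3 Replacing values by names

A *name* is a pair $(S,c)$, where $S\ne\emptyset$ occurs on a transition of $\mathcal M$ and $c$ is one of $16g+4$ colours. A *named tree* is a $\Gamma$-labelled tree with names in place of values. Its profiles and zones are defined by equality of names. It is *admissible* if it satisfies (A).

An *$S$-block* is a set of zones that all have the same name $(S,c)$ and whose nodes together carry exactly the labels in $S$, with no key occurring twice.

**Lemma 3.** There is a solution if and only if the zones of some admissible named tree can be partitioned into $C_1,\dots,C_m$, where $C_i$ is an $S_i$-block and $\mathcal M$ accepts $S_1\cdots S_m$.

*Proof.* Take a solution as in Lemma 2 and replace each value $d$ by $(S_d,\chi(d))$. Profiles and zones are unchanged. Let $C_i$ consist of the zones that had the $i$-th smallest value. Conditions (A), (M) and (K) give the required properties.

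Conversely, give the value $i$ to every node in $C_i$. Adjacent nodes with the same name lie in one zone and receive the same value. Nodes with different names lie in different blocks and receive different values. So profiles are unchanged and (A) holds. The conditions on the blocks give (M) and (K). ∎

### 3.4 Counting zones

The *type* of a zone is $(S,c,B)$, where $(S,c)$ is its name and $B$ is its set of labels. We test the condition of Lemma 3 with two automata: one produces zones and the other collects them into blocks.

**The tree automaton $\mathcal B$** accepts the admissible named trees in which no zone contains a key twice, with the last node of each row tagged by the type of its zone.

To construct it, let $D(u)$ be the set of labels on $u$ and on the nodes reached from $u$ by descending through nodes of the same name. The state at $u$ records a state of $\mathcal A$, the set $D(u)$, and the name, profile and tag of $u$.

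While reading the children of $u$, the horizontal automaton simulates that of $\mathcal A$. It remembers the previous child in order to check profiles and the placement of tags. It also computes two running unions, and rejects if a key enters either union twice:

- the label of $u$ together with the sets $D(v)$ of the children with the same name as $u$, which must give $D(u)$;
- the sets $D(v)$ along the current row, which must give the label set in that row's tag.

The final states check the root's $\mathcal A$-state, profile and tag. The construction is correct by Lemma 1(a).

**The word automaton $\mathcal N$** reads types. Obtain it from $\mathcal M$ by replacing each transition $\tau=(p,S,p')$, for each name $(S,c)$, with states $(\tau,c,U)$ for $U\subseteq S$ and the transitions

$$p\xrightarrow{\ \varepsilon\ }(\tau,c,\emptyset),\qquad
(\tau,c,U)\xrightarrow{(S,c,B)}(\tau,c,U\cup B),\qquad
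(\tau,c,S)\xrightarrow{\ \varepsilon\ }p'.$$

Here $B$ ranges over the subsets of $S$ with $B\cap U\cap\Gamma_0=\emptyset$. Thus, where $\mathcal M$ reads $S$, the automaton $\mathcal N$ reads the types of the zones of an $S$-block.

By Lemma 3, **there is a solution if and only if some tree accepted by $\mathcal B$ and some word accepted by $\mathcal N$ contain each type equally often.** Given a partition into blocks, list the types block by block to obtain the word. Conversely, given the tree and the word, match zones bijectively with positions of the same type. An accepting run of $\mathcal N$ then partitions the zones into suitable blocks.

Both automata can be built in time polynomial in $n$ and $2^g$. Apply Fact P to each, equate the counts of each type, and test the resulting formula for satisfiability. This proves Theorem 1. ∎

## 4. The exact complexity

There are only polynomially many names. The factor $2^g$ arose solely from storing sets of labels in states. To prove Theorem 2, we describe blocks by a formula instead, and use a theorem of Piskac and Kuncak.

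**Fact S** [7]. Given quantifier-free Presburger formulas $\varphi,\psi$ over $\mathbb N^k$, it is in NP to decide whether some finite sum of vectors satisfying $\varphi$ satisfies $\psi$.

Existential formulas are allowed too. Treat the empty sum separately, and make each quantified variable an extra coordinate that the other formula ignores.

### 4.1 A grammar for zones

Let $\mathcal A'$ accept the admissible named trees with each node annotated by its true profile. It is built like $\mathcal B$, but without tags or unions, so it has polynomial size.

Make the state sets of its horizontal automata disjoint. Add two horizontal states $s,s'$, with a transition $(s,q,s')$ for each final state $q$ of $\mathcal A'$. These serve to read the root.

A *move* is a tuple $(p,x,p',i,f)$ such that, for some $q$, the triple $(p,q,p')$ is a horizontal transition and $i,f$ are an initial and a final state of the automaton for $\delta(q,x)$.

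For all horizontal states $p,p'$, introduce nonterminals $R_{pp'}$ for rows and $K_{pp'}$ for sequences of children. The terminals are the letters $x$ of $\mathcal A'$ and new symbols $\langle p,p'\rangle$, called *ports*. For each move $(p,x,p',i,f)$ and each horizontal state $r$, include the rule selected by the profile in $x$:

| Profile in $x$ | Rule |
|---|---|
| top, last in its row | $R_{pp'}\to x\,K_{if}$ |
| top, not last in its row | $R_{pr}\to x\,K_{if}\,R_{p'r}$ |
| not top | $K_{pr}\to x\,K_{if}\,K_{p'r}$ |

Also include $K_{pp}\to\varepsilon$ and $K_{pr}\to\langle p,p'\rangle K_{p'r}$ for all $p,p',r$.

A *piece of sort* $\langle p,p'\rangle$ is a complete derivation tree from $R_{pp'}$. An *assembly* is a finite tree of pieces whose root has sort $z_0=\langle s,s'\rangle$ and in which every occurrence of a port $z$ is filled by a piece of sort $z$.

Read $x\,K_{if}$ as a node followed by its children. An assembly then describes a tree with an accepting run of $\mathcal A'$. The profiles in that tree are true, so by Lemma 1(a) the pieces are exactly its zones. Conversely, every accepting run can be parsed as an assembly, using one port for each row other than the root.

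The next lemma is the standard Euler-type criterion for derivations [4, 9]. We include a proof.

**Lemma 4.** A finite multiset of pieces can be arranged into an assembly if and only if:

1. for each $z$, the number of pieces of sort $z$ equals the number of occurrences of port $z$, plus one if $z=z_0$;
2. every sort that occurs is reachable from $z_0$ in the graph with an edge $z\to z'$ whenever a piece of sort $z$ contains port $z'$.

*Proof.* Necessity is clear. For sufficiency, add an extra port $z_0$ that belongs to no piece. By (1), we can match the port occurrences bijectively with pieces of the corresponding sorts. Every piece but one then has a parent. If the parent relation has no cycle, we have an assembly.

Define the *depth* of a piece as the distance of its sort from $z_0$. Choose a matching with the fewest cycles, and suppose it has one. Among such matchings, minimise the least depth of a piece on a cycle. Let $P$ be such a piece, of sort $z$.

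By (2), some occurrence of port $z$ is either the extra port or belongs to a piece $Q$ of smaller depth. Such a $Q$ is on no cycle. Exchange $P$ with the piece filling that port. This destroys the cycle through $P$. Any new cycle must pass through $P$ and then $Q$. So either the number of cycles drops, or it stays the same and the least depth drops. Both are contradictions. ∎

### 4.2 Membership in NP

Give each piece of sort $z$ a vector that counts one marker $\#_z$, all its letters $x$, and one symbol $(z,z')$ for each occurrence of a port $z'$.

Finite sums of these vectors are the Parikh vectors of a grammar of polynomial size. To obtain it, take one copy of the above grammar for each sort $z$, with each port $z'$ renamed $(z,z')$. Add a start symbol $I$ with rules $I\to\varepsilon$ and $I\to\#_z\,R^z_{pp'}\,I$ for $z=\langle p,p'\rangle$, where the superscript indicates the copy.

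Add a coordinate $y_S$ for each set $S$ on a transition of $\mathcal M$. By Fact P, the following conditions have existential formulas computable in polynomial time.

- **$\varphi$ describes one block.** Apart from $y$, the vector is a sum of piece vectors. For some name $(S,c)$, all letters counted have that name, their labels form exactly $S$, and each key is counted at most once. Moreover, $y_S=1$ and all other $y$-coordinates are $0$.
- **$\psi$ describes the whole tree.** Conditions (1) and (2) of Lemma 4 hold, and $y$ is the Parikh vector of a word accepted by $\mathcal M$.

To express (2), quantify an integer rank for each sort. Require each occurring sort other than $z_0$ to have an incoming edge from an occurring sort of smaller rank.

By Lemmas 3 and 4, the ODTA is non-empty exactly when some finite sum of vectors satisfying $\varphi$ satisfies $\psi$. Indeed, a partition into blocks supplies the summands. Conversely, choose pieces realising each summand and assemble all of them by Lemma 4. The summands become blocks, and the condition on $y$ lets us order them as Lemma 3 requires. Fact S now gives membership in NP.

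### 4.3 Hardness

NP-hardness is known [8]. Here is a direct reduction with two labels, which therefore works under either size convention.

Let $\Gamma=\Gamma_0=\{a,b\}$, let $\mathcal M$ accept the words all of whose letters equal $\{a,b\}$, and let $\mathcal A$ ignore profiles. A solution exists exactly when $\mathcal A$ accepts a tree with equally many $a$-nodes and $b$-nodes.

A tree automaton can force a subtree to have exactly $k$ nodes using $O(1+\log k)$ states. Recursively, use a root, two subtrees of size $\lfloor(k-1)/2\rfloor$ (omitted if empty), and one more leaf if $k$ is even.

Given a SUBSET SUM instance with positive integers $k_1,\dots,k_r$ and target $k$, let $\mathcal A$ require an $a$-labelled root. Below it, require one $b$-labelled subtree of size $k+1$ and, for each $j$, allow one optional $a$-labelled subtree of size $k_j$. The two counts can be equal exactly when some subset of the $k_j$ sums to $k$. This proves Theorem 2. ∎
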